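\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title[Unbounded torsion in $2$-cables and closed $4$-braids]{Unbounded torsion in the Khovanov homology of $2$-cables and closed $4$-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Mukherjee, Przytycki, Silvero, Wang and Yang that the flat $2$-cabling of $T(2,2s+1)$ has $\Z_{2^{s'}}$-torsion for all $0<s'\le s$, in both of the predicted bidegrees. Consequently, $4$ is the smallest braid index at which torsion in Khovanov homology is unbounded. We also show that this is one case of a general law. If any knot is written as a closed $m$-braid, $m\ge2$, and is given $c$ full twists, then its $2$-cables have cyclic summands of order $am^n$, where $a$ is fixed and $n$ runs up to about $c$.
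\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Torsion of large order in Khovanov homology \cite{Kho1} was first found by computer. The most striking pattern in the search of Mukherjee, Przytycki, Silvero, Wang and Yang \cite{MPSWY} concerns the flat $2$-cabling of the torus knot $T(2,2s+1)$, which is a closed $4$-braid. For $s\le23$ they found summands $\Z_2,\Z_4,\dots,\Z_{2^s}$ along two diagonals, and they conjectured that this continues for all $s$. Later, Mukherjee \cite{Muk} found torsion of orders $9$, $25$, $27$ and $81$, and Mukherjee and Sch\"utz \cite{MS} obtained $\Z_{p^k}$ for $p=3,5,7$ and every $k$. The latter examples are connected sums whose braid index grows with $k$. In the other direction, Sch\"utz \cite{Sch} proved the conjecture of Przytycki and Sazdanovi\'c \cite{PS} that closed $3$-braids have only $\Z_2$-torsion.

In this paper we prove the conjecture of \cite{MPSWY} and explain where its powers of $2$ come from. The number $2$ is the linking number of $T(2,2s+1)$ with its braid axis, and $s$ is the number of full twists. Nothing else about the knot matters: twisting any knot $c$ times along a braid axis of linking number $m$ produces torsion of order roughly $m^c$ in its $2$-cables.

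The reason is as follows. Changing the framing of a $2$-cable attaches a $2$-periodic complex to its Khovanov complex. Adding a full twist gives a second periodicity. The second acts as $m$ times the first, so the attaching map gains a factor of $m$ in every period.

The paper is organized as follows. Section \ref{S2} sets up the Khovanov complexes of tangles and the maps out of the full twist. Section \ref{S3} proves the general law (Theorem \ref{law}) and applies it to positive braid L-space knots. Section \ref{S4} determines the constants for $T(2,2s+1)$ and proves the conjecture (Theorem \ref{cable}). No computer calculation is used.

Several tools are borrowed. The relation between full twists and Hochschild homology is due to Rozansky \cite{Roz}, and the periodic complex is part of the Cooper--Krushkal projector \cite{CK}. The idea of mapping between the full twist and the identity so that a product of cones vanishes is due to Elias and Hogancamp \cite{EH}. Over $\Z$, we obtain such maps from a theorem of Ren \cite{Ren}. Lewark and Zibrowius \cite{LZ} showed that Rasmussen invariants of $2$-strand satellites depend on the characteristic, which is a related phenomenon.

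\section{Preliminaries}\label{S2}

We write $H^{i,j}(L)$ for integral Khovanov homology. As in \cite{MPSWY}, a group \emph{has $\Z_{p^n}$-torsion} if $\Z_{p^n}$ is a direct summand of it.

We work with complexes, bounded above, in Bar-Natan's category of planar diagrams and dotted cobordisms over $\Z$ \cite{BN}. A circle gives $A=\Z[x]/(x^2)$. The symbol $\simeq$ means homotopy equivalence, and $Z\sh{h,g}$ is $Z$ with homological degrees raised by $h$ and quantum degrees raised by $g$. Diagrams on $N$ strands are multiplied by stacking. Let $\one$ be the identity diagram and $U_i$ the cup-cap in position $i$. Then
\[
\sigma_i=\big(\one\sh{0,1}\to U_i\sh{1,2}\big),\qquad
\sigma_i^{-1}=\big(U_i\sh{-1,-2}\to\one\sh{0,-1}\big).
\]
Closing up $Z$ gives a complex $\cl(Z)$ of free abelian groups, which for a braid computes the Khovanov homology of its closure. We use three standard facts.

\begin{itemize}
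\item Removing a positive crossing next to a cup by a first Reidemeister move, or two positive crossings by a second, costs the shift $\sh{1,3}$.
\item Up to homotopy, a dot slides through a crossing with a change of sign.
\item The group $\Hom(Z,\one\sh{h,g})$ of homotopy classes of chain maps is the cohomology of the dual complex $\cl(Z)^\vee$ in bidegree $(h,g-N)$.
\end{itemize}

\subsection{Hochschild homology and twists}
Let $\mathcal C$ be a set of crossingless matchings of $N$ points, and let $H_{\mathcal C}=\bigoplus_{u,u'\in\mathcal C}\Hom(u,u')$ be the corresponding part of the arc algebra \cite{Kho2}. Take a projective bimodule resolution of $H_{\mathcal C}$. Replace each projective bimodule indexed by $(u,u')$ by the diagram with cups $u$ and caps $u'$. This gives a complex $B_{\mathcal C}$ in degrees $\le0$ with a map $B_{\mathcal C}\to\one$ whose cone kills every $u\in\mathcal C$. By construction,
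\begin{equation}\label{hh}
\cl(ZB_{\mathcal C})\ \text{ computes }\ \HH_*\big(H_{\mathcal C};M(Z)\big),\qquad M(Z)=\bigoplus_{u,u'\in\mathcal C}\Hom(u,Zu'),
\end{equation}
naturally in $Z$ (compare \cite{Roz}).

For a single cup, use the $2$-periodic resolution of $A$. Placed on the strands $i$ and $i+1$, it gives
\[
B_i=\big(\cdots\to U_i\sh{-2,-5}\to U_i\sh{-1,-3}\to U_i\sh{0,-1}\big).
\]
Starting from the right, the maps are alternately the difference and the sum of the dots on the cup and on the cap. Let $B_i^{<M}$ consist of the last $M$ terms. The usual simplification of a twist region reads
\begin{equation}\label{twist}
\sigma_i^{-M}\simeq\Cone(B_i^{<M}\to\one)\sh{0,-M}.
\end{equation}
We write $v\in\HH^2(A)$ for the periodicity class. It lowers the degree in $A$ by $4$, where $\deg x=2$.

\subsection{Maps out of the full twist}
Let $N=2m$, and let $F=F_N$ be the complex of the positive full twist. For $0\le r\le m$ put
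\[
h_r=2(m^2-r^2),\qquad g_r=N^2+h_r-2r,
\]
and put $h_{m+1}=-1$. The following is the case of even $N$ of Ren's theorem on the integral homology of $T(N,N)$.

\begin{theorem}[{\cite[Theorem 2.1]{Ren}}]\label{ren}\
\begin{enumerate}
\item $H^{h,j}(T(N,N))$ vanishes unless $0\le h\le h_0$. For $h_{r+1}<h\le h_r$ it vanishes if $j<N^2-N-2r+h$.
\item $H^{h_r,g_r-N}(T(N,N))\cong\Z$. For $r<m$, the saddle cobordism from the split union of $T(N-2,N-2)$ and an unknot induces an isomorphism onto this group from the corresponding bidegree.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{eigen}
The group $\Hom(F,\one\sh{h_r,g_r})$ is infinite cyclic. Let $\alpha_r$ be a generator.
\begin{enumerate}
\item $\pm\alpha_m$ is the projection onto the identity resolution.
\item Let $r<m$ and let $\cup$ be a single cup. Under $F_N\cup\simeq\cup F_{N-2}\sh{2N-2,6N-6}$, we have $\alpha_r\cup=\pm\cup\alpha_r$.
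\item $\Cone(\alpha_0)\Cone(\alpha_1)\cdots\Cone(\alpha_m)\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{ren} and universal coefficients. The projection in (1) has the right bidegree. It takes the value $1$ on the cycle with all circles labeled $x$, so it is a generator.

Restricting a map $F\to\one$ to a cup is dual to the saddle map $\cl(FU_i)\to\cl(F)$. This gives (2) for one position of the cup. The other positions follow by conjugation, since $F$ is central.

A diagram with at most $2r$ through strands has the form $ED$, where $E$ consists of $2r$ through strands and some cups. By (1) and (2), $\Cone(\alpha_r)E\simeq E\Cone(F_{2r}\to\one)$ up to a shift. The last cone is equivalent to a complex of diagrams with fewer than $2r$ through strands, and it is zero for $r=0$. Applying this for $r=m,m-1,\dots,0$ proves (3).
\end{proof}

\section{Torsion in the Khovanov homology of twisted $2$-cables}\label{S3}

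Let $b$ be a tangle of $m\ge2$ arcs, each joining the bottom to the top, whose closure is a knot. For example, $b$ can be any braid on $m\geq 2$ strands that closes to a knot. Let $K_c$ be the closure of $b$ followed by $c$ positive full twists. The \emph{$(2,\ell)$-cable} of a knot consists of two parallel copies with $\ell$ half twists relative to the zero framing.

\begin{theorem}\label{law}
There are positive integers $a$ and $C$, depending only on $b$, with the following property. Whenever
\[
C\le n\le c-C\qquad\text{and}\qquad \ell\le 2m^2c-2n-C,
\]
the Khovanov homology of the $(2,\ell)$-cable of $K_c$ has a cyclic direct summand of order $am^n$. Every prime dividing $a$ divides $m$.
\end{theorem}

Fix a diagram of $b$ with writhe $w(b)$, and let $b^{(2)}$ be its blackboard double. Put $Y=b^{(2)}\sigma_1^{2l}$, where $l\ge0$ will be chosen later. The closure $L_{c,M}$ of $F^cY\sigma_1^{-M}$ is the $(2,\ell)$-cable of $K_c$ with
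\begin{equation}\label{slope}
\ell=2m^2c+2w(b)+2l-M .
\end{equation}
Define
\[
X_c=\cl(F^cY)\sh{-ch_0,-cg_0},\qquad T_c=\cl(F^cYB_1)\sh{-ch_0,-cg_0},
\]
and let $f:T_c\to X_c$ be induced by $B_1\to\one$. Applied to the first factor $F$, the maps $\alpha_r$ give chain maps $X_{c+1}\to X_c$ and $T_{c+1}\to T_c$ that commute with $f$. With this normalization, $\alpha_0$ has bidegree $(0,0)$ and $\alpha_1$ has bidegree $(2,4)$. Both preserve $\delta=j-2i$.

\subsection{The two periodicities}
In the closure of $F^cYU_1$, the cup retracts along the knot and leaves an unknot. Each side of the retracting band meets an even number of crossings, so the dots on the cup and on the cap both act as $x$. Hence, up to a shift, $T_c$ is equivalent to
\[
T=\big(\cdots\xrightarrow{\ 2x\ }A\xrightarrow{\ 0\ }A\xrightarrow{\ 2x\ }A\xrightarrow{\ 0\ }A\big),
\]
which computes $\HH_*(A)$. Number the copies of $A$ by $0,1,2,\dots$ from the right. Let $e_k$ be the element $x$ in copy $2k$, and let $e_k'$ be the element $1$ in copy $2k+1$. These are cycles, and each spans $T$ in its bidegree. Relative to the element $1$ in copy $0$, their bidegrees are
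\begin{equation}\label{deg}
|e_k|=(-2k,-4k-2),\qquad |e_k'|=(-2k-1,-4k-2).
\end{equation}
The class $v$ acts by $ve_k=e_{k-1}$ and $ve'_k=e'_{k-1}$.

\begin{lemma}\label{les}
Let $e=e_k$ and $M>2k$, or let $e=e'_k$ and $M>2k+1$. In the bidegree of $e$, the homology of $L_{c,M}$, suitably shifted, is the direct sum of $H(X_c)/\Z f(e)$ and a free group.
\end{lemma}

\begin{proof}
By \eqref{twist}, the Khovanov complex of $L_{c,M}$ is a shift of the cone of $f$ restricted to the last $M$ terms $T^{<M}$ of $T$. Consider the exact sequence
\[
H^{i,j}(T^{<M})\xrightarrow{f}H^{i,j}(X_c)\to H^{i,j}(\Cone)\to H^{i+1,j}(T^{<M}).
\]
The first group is $\Z e$. The last is $0$ if $e=e_k$, and it is $\Z e_k$ if $e=e_k'$.
\end{proof}

The next proposition is the source of the factor $m$.

\begin{proposition}\label{factor}
The map $\alpha_0:T_{c+1}\to T_c$ is an equivalence. If it is used to identify all the $T_c$ with $T$, then $\alpha_1$ acts on $H(T)$ as $\pm mv$.
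\end{proposition}

\begin{proof}
Let $u$ be the matching $(12)(34)\cdots$. Its endomorphism algebra is $\mathbb A=A^{\otimes m}$, and $B_{\{u\}}=B_1B_3\cdots B_{2m-1}$. The map $\cl(F^cYB_{\{u\}})\to\cl(F^cYB_1)$ is an equivalence. Indeed, in each term of $B_1$ the cup retracts along the knot, and $B_i\to\one$ becomes an equivalence when the cup reaches it.

We have $Yu\simeq u$ up to a shift. Hence $M(Y)$ is the bimodule $\mathbb A$, twisted by the cyclic permutation of $b$. By \eqref{hh}, $T_0$ is therefore the cyclic tensor product over $A$ of $m$ copies of the periodic resolution. Let $v_i\in\HH^2(\mathbb A)$ be the class $v$ of the $i$th factor. The endomorphisms $v\otimes1$ and $1\otimes v$ of $A\otimes^L_AA=A$ agree in the derived category of bimodules. So every $v_i$ acts on $H(T)$ as $v$.

By Lemma \ref{eigen}, $\alpha_0$ is a quasi-isomorphism from $M(F)$ to a shift of $\mathbb A$. This proves the first assertion. The ratio $\alpha_1\alpha_0^{-1}$ is a class of degree $-4$ in $\HH^2(\mathbb A)$, so by the K\"unneth formula
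\[
\alpha_1\alpha_0^{-1}=\sum_i\lambda_iv_i,\qquad\lambda_i\in\Z .
\]
It remains to show that the $\lambda_i$ are all $1$ or all $-1$.

To find $\lambda_i$, forget the actions of the other factors of $\mathbb A$. By Lemma \ref{eigen}(2), this reduces the question to $N=2$. There the cone of $\alpha_1:\sigma_1^2\to\one$ is a two-term complex of copies of $U_1$, whose image under $M$ is a complex of free bimodules. So the cone of $\lambda_iv$ is a perfect complex of bimodules modulo every prime. The bimodule $A$ is not perfect modulo any prime, and thus $\lambda_i=\pm1$.

For a braid $\beta$, choose an equivalence $\beta F\simeq F\beta$. It is unique up to sign, because braid complexes are invertible. It carries $\beta\alpha_r$ to $\chi_r(\beta)\alpha_r\beta$ with $\chi_r(\beta)=\pm1$, since both maps generate an infinite cyclic group. The product $\chi_0\chi_1$ does not depend on the choice and is a character of the braid group. It is therefore trivial on the doubled crossing $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$. This braid preserves $u$ and exchanges the $i$th and $(i+1)$st factors of $\mathbb A$. Hence $\lambda_i=\lambda_{i+1}$.
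\end{proof}

\subsection{Finite generation}
Let $\Lambda$ be $\Z$ or a finite quotient of $\Z$. For an integer $\delta$ put
\[
\mathcal N_c(\delta;\Lambda)=\bigoplus_{j-2i=\delta}H^{i,j}(X_c^\vee;\Lambda),\qquad
\mathcal N(\delta;\Lambda)=\bigoplus_{c\ge0}\mathcal N_c(\delta;\Lambda).
\]
Precomposition with $\alpha_0$ and $\alpha_1$ maps $\mathcal N_c$ to $\mathcal N_{c+1}$. Applying $\alpha_r$ to either factor of $FF$ gives a generator of the same infinite cyclic group. So the two operators commute up to sign, and $\mathcal N$ is a module over a Noetherian ring $\mathcal R$ generated by $\alpha_0$ and $\alpha_1$.

\begin{lemma}\label{fg}
The $\mathcal R$-module $\mathcal N(\delta;\Lambda)$ is finitely generated.
\end{lemma}

\begin{proof}
Put
\[
Z_r(c)=\cl\big(\Cone(\alpha_0)\cdots\Cone(\alpha_r)F^cY\big)\sh{-ch_0,-cg_0},
\]
and let $\mu_r(c)$ be the least $\delta$-degree in its homology. By Lemma \ref{eigen}(3), $\mu_m(c)=\infty$. Up to a shift independent of $c$, the complex $Z_r(c)$ is the cone of
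\[
\alpha_r:Z_{r-1}(c+1)\to Z_{r-1}(c)\sh{h_r-h_0,g_r-g_0}.
\]
The displayed shift raises $\delta$ by $2r(r-1)$. Hence, for a constant $\kappa$,
\[
\mu_{r-1}(c+1)\ge\min\big(\mu_{r-1}(c)+2r(r-1),\ \mu_r(c)-\kappa\big).
\]
For $r\ge2$, this shows that $\mu_r(c)\to\infty$ implies $\mu_{r-1}(c)\to\infty$. Thus $\mu_1(c)\to\infty$.

It follows that, on any fixed diagonal, $\alpha_1$ is an isomorphism from the cohomology of $Z_0(c)^\vee$ to that of $Z_0(c+1)^\vee$ for large $c$. The sum over $c$ of these groups is therefore finitely generated over $\Z[\alpha_1]$. By the exact sequence of $\Cone(\alpha_0)$, the part of $\mathcal N/\alpha_0\mathcal N$ with $c\ge1$ embeds in such a sum, compatibly with $\alpha_1$ up to sign. So $\mathcal N/\alpha_0\mathcal N$ is finitely generated. By induction on $c$, lifts of its generators generate $\mathcal N$.
\end{proof}

\subsection{Proof of Theorem \ref{law}}
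Let $P=\Cone(B_1\to\one)$. It kills the cup, so $\sigma_1^2P\simeq P\sh{0,2}$. Thus the top homological degree of the homology of $\Cone(f)=\cl(YP)$ does not depend on $l$. The top degree of $T_0$ increases by $2$ when $l$ increases by $1$. Choose $l$ so large that $f$ induces an isomorphism in the top degree of $T_0$. Then $f(e_0)$ has infinite order in $H(X_0)$.

All the $e_k$ lie on one diagonal $\delta$. Let
\[
I_c=\Big\{\sum_k\varphi(f(e_k))\,w^k:\ \varphi\in\mathcal N_c(\delta;\Z)\Big\}\subset\Z[w].
\]
By Proposition \ref{factor}, $\alpha_0$ acts on these polynomials as the identity and $\alpha_1$ acts as multiplication by $\pm mw$. By Lemma \ref{fg}, there is a $c_0$ such that
\[
I_c=\sum_{y=0}^{c-c_0}(mw)^yI_{c_0}\qquad(c\ge c_0).
\]
Write $I_{c_0}=\bigoplus_kn_k\Z w^k$. This group is finitely generated, and it is nonzero because it contains $I_0$. Let $k_0$ and $k_1$ be the least and the greatest $k$ with $n_k\ne0$, and let $a'$ be the greatest common divisor of the numbers $n_km^{k_1-k}$ for $k_0\le k\le k_1$. If $k_1\le k\le k_0+c-c_0$, the coefficients of $w^k$ in $I_c$ form the group $a'm^{k-k_1}\Z$. This means that in $H(X_c)$
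\begin{equation}\label{prim}
f(e_k)=a'm^{k-k_1}g+\tau,
\end{equation}
where $g$ generates an infinite cyclic direct summand and $\tau$ is a torsion element.

We next control $\tau$. By Lemma \ref{fg} for $\delta-2$ and universal coefficients, the torsion of $H(X_c)$ on the diagonal $\delta$ is killed by an integer independent of $c$. Let $q$ be the largest divisor of that integer whose prime factors all divide $m$. Choose homogeneous generators of $\mathcal N(\delta;\Z/q)$. There is a $k'$ such that they all vanish on $f(e_k)$ for $k>k'$. By Proposition \ref{factor}, every element of this module takes a value divisible by $m^{k-k'}$ on $f(e_k)$ for $k\geq k'$. So for large $k$, independently of $c$, every homomorphism to $\Z/q$ kills $f(e_k)$. Hence $f(e_k)\in qH(X_c)$. Then $\tau$ is $q$ times a torsion element, and its order is prime to $m$.

Let $a$ be the largest divisor of $a'$ whose prime factors all divide $m$. After localizing at the primes dividing $m$, the term $\tau$ disappears from \eqref{prim}. Thus $H(X_c)/\Z f(e_k)$ has a cyclic summand of order $am^{k-k_1}$. Put $n=k-k_1$. Lemma \ref{les} and \eqref{slope} now give the theorem. \qed

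\begin{corollary}
For all $m\ge2$ and $n\ge1$, there is an L-space knot that is the closure of a positive $2m$-braid and whose Khovanov homology has a cyclic summand of order divisible by $m^n$.
\end{corollary}

\begin{proof}
Take $b=\sigma_1\cdots\sigma_{m-1}$, so that $K_c=T(m,mc+1)$. Take $\ell=2(m-1)(mc+1)+1$. The cable is the closure of the blackboard double of a positive braid with one further positive crossing. A $(2,\ell)$-cable of an L-space knot of genus $g$ is an L-space knot when $\ell$ is odd and $\ell\ge2(2g-1)$ \cite{Hed}, and this holds here. Theorem \ref{law} applies, with exponent $\max(n,C)$, once $c$ is large.
\end{proof}

\section{$\Z_{2^s}$-torsion in closed $4$-braids}\label{S4}

Following \cite{MPSWY}, let $T^{(k)}(4,n)$ be the closure of $(\sigma_3\sigma_2\sigma_1)^n\sigma_1^k$. The flat $2$-cabling of $T(2,2s+1)$ is $T^{(-4s-2)}(4,4s+2)$.

\begin{conjecture}[\cite{MPSWY}]\label{conj}
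Let $0<s'\le s$. The flat $2$-cabling of $T(2,2s+1)$ has $\Z_{2^{s'}}$-torsion in bidegree $(8s+1-2s',\,20s+4-4s')$. If $s>1$, it also has $\Z_{2^{s'}}$-torsion in bidegree $(8s-2s',\,20s-4s')$.
\end{conjecture}

\begin{theorem}\label{cable}
Let $0<s'\le s$. The link $T^{(-M)}(4,4s+2)$ has $\Z_{2^{s'}}$-torsion
\begin{enumerate}
\item in bidegree $(8s+1-2s',\ 24s+6-4s'-M)$ whenever $M\ge2s'+4$;
\item in bidegree $(8s-2s',\ 24s+2-4s'-M)$ whenever $M\ge2s'+5$.
\end{enumerate}
Taking $M=4s+2$ proves Conjecture \ref{conj}.
\end{theorem}

We use the notation of Section \ref{S3} with $m=2$, $c=s$ and
\[
Y=\sigma_2\sigma_1\sigma_3\sigma_2\,\sigma_1^2=(\sigma_3\sigma_2\sigma_1)^2 .
\]
Then $L_{s,M}=T^{(-M)}(4,4s+2)$, and $X_s$ is a shift of the complex of $T(4,4s+2)$. The braid $Y$ rotates each crossingless matching by a half turn and shifts it by $\sh{4,12}$. So, in the grading of $T(4,4s+2)$, the top element of $T_s$ has bidegree $(8s+4,24s+12)$. By \eqref{deg} and \eqref{twist}, the bidegrees in (1) and (2) are those of $e'_{s'+1}$ and $e_{s'+2}$. We will show that the images of these classes are divisible by $2^{s'}$, and by no higher power of $2$ modulo torsion.

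\subsection{Divisibility}
Let $H$ be the arc algebra of the matchings $u=(12)(34)$ and $u'=(14)(23)$. Write $x_i$ for a dot at the $i$th point. Put $x=x_1$, and let $S$ denote either saddle between $u$ and $u'$. Neck cutting gives $S^2=x_1+x_3$ on both matchings, and hence $S^3=2xS$. Let
\[
\Gamma=\Z[x,S]/(x^2,\ S^3-2xS),\qquad\deg x=2,\quad\deg S=1 .
\]
In $H$, the endomorphisms of each matching form the even part of $\Gamma$, and the morphisms between the two matchings form the odd part.

\begin{lemma}\label{div}
In $H(X_s)$, the class $f(e_k)$ is divisible by $2^{k-2}$ for $k\ge2$, and $f(e'_k)$ is divisible by $2^{k-1}$ for $k\ge1$.
\end{lemma}

\begin{proof}
The bimodule $M(Y)$ is a shift of $H$, twisted by a graded automorphism that fixes the idempotents. Sliding dots shows that this automorphism sends $x$ to $x_3=S^2-x$. It preserves $S^2$, so it multiplies the two saddles by the same sign. After an inner automorphism, it fixes $S$. Call it $R$. The map $\alpha_0$ identifies $M(F)$ with a shift of $H$. By \eqref{hh}, $f$ factors through the map
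\[
\HH_*(\mathbb A;\mathbb A_R)\longrightarrow\HH_*(H;H_R)
\]
induced by the inclusion of $\mathbb A=\operatorname{End}(u)$. It suffices to prove divisibility in the target.

The ring $\Gamma$ is a complete intersection, so it has a Tate resolution over $\Gamma\otimes\Gamma$ \cite{Tate}. We mark the second factor by tildes. The resolution is obtained by adjoining exterior variables $\theta,\eta$ of degrees $2,1$, and divided power variables $\nu,\mu$ of degrees $4,3$ for the two relations. Here
\[
d\theta=x-\tilde x,\qquad d\eta=S-\tilde S,\qquad d\nu=(x+\tilde x)\theta,
\]
and $d\mu$ is a combination of $\theta$ and $\eta$ with coefficients in the ideal $(S,\tilde S)$. Splitting by parity turns this into a projective bimodule resolution of $H$. Thus $\HH_*(H;H_R)$ is computed by the part of even degree in
\[
G=\Gamma[\rho]/(\rho^2-1)\,\langle\theta,\eta,\nu,\mu\rangle,\qquad\tilde x=S^2-x,\quad\tilde S=\rho S,
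\]
where $\rho$ exchanges the two matchings.

In the same way, $\HH_*(\mathbb A;\mathbb A_R)$ is computed by $\mathbb A\langle\theta_1,\theta_3,\nu_1,\nu_3\rangle$, with
\[
d\theta_1=-d\theta_3=x_1-x_3,\qquad d\nu_i=(x_1+x_3)\theta_i .
\]
Put $\vartheta=\theta_1+\theta_3$ and $\zeta=\nu_1+\nu_3+\theta_1\theta_3$. Then $d\vartheta=0$ and $d\zeta=2x_1\vartheta$. Setting $\theta_1=\nu_1=0$ and $x_3=x_1$ is the equivalence with $T$. So, up to sign, $e_k=x_1\zeta^{[k]}$ and $e'_k=\vartheta\zeta^{[k]}$, where brackets denote divided powers.

We may take the comparison of Tate resolutions to be a map of divided power algebras with
\[
\theta_1\mapsto\theta,\qquad\nu_1\mapsto\nu,\qquad\theta_3\mapsto(S+\tilde S)\eta-\theta .
\]
For degree reasons, the image of $\nu_3$ is a multiple of $\nu$ plus a combination of $S\mu$, $\tilde S\mu$, $S\theta\eta$ and $\tilde S\theta\eta$. Setting $S,\tilde S,\eta,\mu$ equal to zero and comparing boundaries shows that the coefficient of $\nu$ is $1$. Hence, in $G$,
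\[
\vartheta\mapsto(1+\rho)S\eta,\qquad
\zeta^{[k]}\mapsto\sum_{i=0}^k2^{k-i}\,\nu^{[k-i]}S^i\omega^{[i]},
\]
where $\omega$ is a $\Z[\rho]$-combination of $\mu$ and $\theta\eta$.

Since $xS^3=0$, the image of $e_k$ is divisible by $2^{k-2}$ as a chain. Since $S^3=2xS$, $S^4=2xS^2$ and $S^5=0$, every term in the image of $e_k'$ is divisible by $2^{k-1}$, except perhaps the term with $i=3$. That term is a multiple of
\[
(1+\rho)\,xS^2\eta\,\mu^{[3]}\nu^{[k-3]}=-d\big((1+\rho)\,x\,\theta\eta\,\mu^{[3]}\nu^{[k-3]}\big),
\]
so it is a boundary. As $G$ is free, a cycle divided by an integer is again a cycle. This proves both claims.
\end{proof}

\subsection{Two cocycles}
Let $\pi:Y\to\one\sh{0,6}$ be the projection onto the identity resolution. It defines a cocycle $\varphi_0$ on $X_0$ in bidegree $(0,2)$, which is the bidegree of $e_2$.

\begin{lemma}\label{base}
$\varphi_0(f(e_2))=\pm1$.
\end{lemma}

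\begin{proof}
We have $T(4,2)=T(2,4)$ and $H^{0,2}(T(2,4))=\Z$. The cocycle $\varphi_0$ takes the value $1$ on the cycle with all circles labeled $x$. The link $T^{(-6)}(4,2)$ is the negative Hopf link, and its homology in bidegree $(0,-4)$ is zero. By Lemma \ref{les} with $M=6$, the class $f(e_2)$ generates $H^{0,2}(T(2,4))$.
\end{proof}

For the other family we use Lee's deformation \cite{Lee}, in which $x^2=t$ and the ground ring is $\Z[t]$. The term of the differential that is linear in $t$ induces an operator $\Phi$ of bidegree $(1,4)$ on Khovanov homology. The map $f$ and the description of $T$ remain valid over $\Z[t]$. There the differential of $e_k$ is $2te'_{k-1}$. So $\Phi$ commutes with $f$, and
\begin{equation}\label{lee}
\Phi e_k=2e'_{k-1}.
\end{equation}
The maps $\alpha_0$ and $\alpha_1$ on four strands lift to $\Z[t]$, because the obstructions lie in groups that vanish by Theorem \ref{ren}(1). Let $\hat\alpha$ be a lift of $\alpha_1$. Put $\xi_i=(-1)^ix_i$ and $\epsilon=\sum_{i<j}\xi_i\xi_j$.

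\begin{lemma}\label{kill}
The map $\epsilon\hat\alpha$ is null-homotopic.
\end{lemma}

\begin{proof}
We work over $\Z[t]$. Put $B=B_{\{u,u'\}}$ and $Q=\Cone(B\to\one)$, and write $\mathcal E^i(Z)=\bigoplus_g\Hom(Z,\one\sh{i,g})$. We have $BF\simeq B\sh{8,24}$ and $\Hom(B,Q)=0$ in all degrees. This gives an exact sequence
\[
\HH^1(H)\to\mathcal E^6(QF)\to\mathcal E^6(F)\to\HH^2(H),
\]
where Hochschild cohomology is taken over $\Z[t]$. We make three observations.

(a) \emph{The image of $\epsilon\hat\alpha$ in $\HH^2(H)$ is zero.} On both matchings $\sum\xi_i=0$, so $\epsilon=-2t$ in $H$. The image of $\hat\alpha$ has degree $-4$. In the Tate resolution, now with the relation $x^2-t$, a $2$-cochain of degree $-4$ is determined by its value on $\nu$, which is one integer for each matching. The cocycle condition on $\eta\nu$ makes the two integers equal. So the class is a multiple of the Kodaira--Spencer class of $\partial/\partial t$. Shift the grading of $u'$ by one, so that $H$ is evenly graded. Multiplication by half the degree is then a derivation of $H$ that lifts $2t\,\partial/\partial t$. Hence $2t$ kills the Kodaira--Spencer class.

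(b) \emph{The $\Z[t]$-module $\mathcal E^6(QF)$ is torsion-free.} Up to a quantum shift, the cube of resolutions presents $F^{-1}$ as $\Cone(\Omega\to\one)$, where $\Omega$ is a complex of non-identity diagrams in degrees $\le0$. So there is a triangle $QF\Omega\to QF\to Q$. A non-identity diagram has the form $D=\cup D'$, and $FD\simeq\cup\,\sigma_1^2D'\sh{6,18}$. The complex $Q$ kills diagrams without through strands, so $QFD\simeq QD\sh{6,20}$. Thus $QF$ is equivalent to a complex in degrees $\le6$. It follows that $\mathcal E^6(QF)$ is a submodule of a product of free modules.

(c) \emph{The module $\HH^1(H)$ and the element $\epsilon\hat\alpha$ are killed by inverting $2t$.} After inverting $2t$ and adjoining $\sqrt t$, the algebra $H$ is a product of matrix algebras, so $\HH^1(H)=0$. By Lee's theorem, $\mathcal E^6(F)$ then has a basis indexed by the orientations of $T(4,4)$ in which one strand is opposite to the other three. On such a basis element, $\xi_i$ acts by $\pm\sqrt t$ according to the direction of the $i$th strand. So $\epsilon$ acts by $3t-3t=0$.

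By (b) and (c), the torsion-free module $\mathcal E^6(QF)$ injects into $\mathcal E^6(F)$. By (a) it contains $\epsilon\hat\alpha$, and by (c) this element is torsion. Hence it is zero.
\end{proof}

\begin{lemma}\label{base2}
There is an integral cocycle $\varphi_1$ on $X_1$ with $\varphi_1(f(e_2'))=\pm6$.
\end{lemma}

\begin{proof}
Every generator $\sigma_i$ occurs in $Y$, and $x_i+x_{i+1}$ factors through the saddle $\one\to U_i$. So $(x_i+x_{i+1})\pi$ is null-homotopic, also over $\Z[t]$. Thus all the $\xi_i\pi$ are homotopic, and $\epsilon\pi\simeq6t\pi$. Let $\hat\psi:FY\to\one\sh{6,26}$ be the product of $\hat\alpha$ and $\pi$. By Lemma \ref{kill},
\[
6t\hat\psi\simeq\epsilon\hat\psi\simeq0 .
\]
Modulo $t$, the map $\hat\psi$ is the cocycle $\psi=\varphi_0\alpha_1$. The long exact sequence for multiplication by $t$ now gives a cocycle $\varphi_1$ with $6\psi=\varphi_1\Phi$ on homology. By Proposition \ref{factor} and Lemma \ref{base}, $\psi(f(e_3))=\pm2$. By \eqref{lee},
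\[
2\varphi_1(f(e'_2))=6\psi(f(e_3))=\pm12. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{cable}}
In case (1), put $e=e'_{s'+1}$ and $\varphi=\varphi_1\alpha_1^{s'-1}\alpha_0^{s-s'}$. In case (2), put $e=e_{s'+2}$ and $\varphi=\varphi_0\alpha_1^{s'}\alpha_0^{s-s'}$. In both cases $\varphi$ is a cocycle on $X_s$. By Proposition \ref{factor} and Lemmas \ref{base} and \ref{base2}, the value $\varphi(f(e))$ is $\pm3\cdot2^{s'}$ in case (1) and $\pm2^{s'}$ in case (2).

By Lemma \ref{div}, $f(e)=2^{s'}g$ for some $g\in H(X_s)$. Then $\varphi(g)$ is odd. After localizing at $2$, we therefore have $H(X_s)=\Z_{(2)}g\oplus\ker\varphi$. So $\Z_{2^{s'}}$ is a direct summand of $H(X_s)/\Z f(e)$. The conditions on $M$ are those of Lemma \ref{les}, which completes the proof. \qed

\begin{corollary}
For $s\ge2$, the knot $T^{(-4s-1)}(4,4s+2)$ is the closure of a positive $4$-braid with $8s+5$ crossings, and it has $\Z_{2^{s'}}$-torsion for all $0<s'\le s$. In particular, every finite abelian $2$-group embeds in the total Khovanov homology of a knot of braid index $4$. The order of torsion in closed $n$-braids is bounded if and only if $n\le3$.
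\end{corollary}

\begin{proof}
The knot is the closure of $(\sigma_2\sigma_1\sigma_3\sigma_2)^{2s+1}\sigma_1$, and Theorem \ref{cable}(1) applies with $M=4s+1$. A given finite abelian $2$-group embeds in $\bigoplus_{s'\le s}\Z_{2^{s'}}$ for large $s$. Closed $3$-braids have only $\Z_2$-torsion \cite{Sch}, and a closed $4$-braid is a closed $n$-braid for every $n\ge4$.
\end{proof}

Our construction needs $2p$ strands to produce unbounded $p$-torsion, so it leaves the following question from \cite{MPSWY} open, together with its natural extension.

\begin{problem}
Does some closed $4$-braid have $\Z_9$-torsion? Which odd primes occur as orders of torsion in closed $4$-braids?
\end{problem}

\end{document}
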